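\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\hc}{\hat{\mathsf{c}}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\sgn}{sgn}

\title[Plateau cones and foams]{A spectral isoperimetric inequality\\
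for Plateau cones and foams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Schr\"odinger operators in $\R^n$, $n\ge2$, with an attractive
$\delta$-interaction of strength $\alpha$ on a branched hypersurface.
We prove that the cone over the $(n-2)$-skeleton of a regular simplex, which
for $n=3$ is the tetrahedral soap film, uniquely maximizes the ground-state
energy among all closed sets that divide the space in the same way at large
scales. The competitors need not be conical or smooth. It follows that the
spectrum of every foam with cells of uniformly bounded diameter starts strictly
below $-\frac{n}{2(n+1)}\alpha^2$, and we show that this constant is optimal.
We also prove that every non-trivial local deformation of a straight triple
junction in $\R^3$ has a bound state, at any coupling. The test functions are
zero modes of a Dirac operator whose mass term is a labelling of the cells by
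vectors.
\end{abstract}

\maketitle

\section{Introduction and results}

Schr\"odinger operators with attractive $\delta$-interactions on curves and
surfaces describe leaky quantum wires and films \cite[Chap.~10]{EK15}. A basic
question about them is which shape of the support makes the ground-state energy
largest. Among planar loops of a given length the answer is the circle
\cite{EHL06}. In three dimensions the sphere has only a local extremal property
at fixed area \cite{EF09}. Exner and Lotoreichik \cite{EL17} obtained a global
result by restricting the competition to cones: the circular cone is optimal
among cones whose cross-section has a given length. They also showed that the
symmetric star is optimal among planar stars with $N$ straight edges
\cite{EL18}; a counterpart for $\delta'$-interactions is given in \cite{E26}.
In these results on cones and stars the optimal cone is compared only with
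other cones, and the proofs depend on this restriction.

In this paper we show that certain cones are optimal against arbitrary
competitors, under a constraint which is topological. They are the cones seen
in soap films: three half-lines meeting at $120^\circ$ in the plane, six flat
sectors spanning a regular tetrahedron in space \cite{T76}, and their
analogues in every dimension. Their ground-state energy is $-\gamma_n\alpha^2$,
where $\alpha$ is the coupling constant and
\[
  \gamma_n:=\frac{n}{2(n+1)},\qquad\text{so that}\quad
  \gamma_1=\frac14,\quad\gamma_2=\frac13,\quad\gamma_3=\frac38.
\]
We prove that this energy is strictly lowered by bending the walls, changing the
angles, or inserting any arrangement of further walls and cells around the vertex.

The constraint is weak enough to be satisfied by every partition of $\R^n$ into
cells of uniformly bounded diameter. We thus obtain a sharp bound for all
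foams, independent of the size, shape and regularity of the cells. It can be
viewed as a spectral form of Lebesgue's covering theorem, by which $n+1$ cells
of such a partition have to meet somewhere. Finally, we prove that bending
a triple junction produces a bound state at every coupling.

Geometrically induced bound states have been studied for curves \cite{EI01},
smooth surfaces \cite{EK03,KK24} and cones with a smooth cross-section
\cite{BEL14b,OP18}. The operators associated with general Lipschitz partitions
were introduced in \cite{BEL14a}. We are not aware of an earlier optimization
result for branched surfaces, or for planar networks with curved edges and a junction.

\subsection{Definition of the Hamiltonian}

Throughout, $n\ge2$, $\alpha>0$, $\|\cdot\|$ is the norm of $L^2(\R^n)$, and
$\cH^{n-1}$ is the $(n-1)$-dimensional Hausdorff measure. For a closed set
$\Sigma\subset\R^n$ put
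\[
  \fra_{\alpha,\Sigma}[f]:=\|\nabla f\|^2-\alpha\int_\Sigma|f|^2\dd\cH^{n-1},
  \qquad f\in C_0^\infty(\R^n).
\]

\begin{dfn}
The \emph{ground-state energy} of $\Sigma$ is
\[
  E(\alpha,\Sigma):=\inf\big\{\fra_{\alpha,\Sigma}[f]\colon
  f\in C_0^\infty(\R^n),\ \|f\|=1\big\}\in[-\infty,0].
\]
\end{dfn}

Suppose that $\Sigma$ is the boundary of a \emph{Lipschitz partition}, that is,
of a partition of $\R^n$ into finitely many Lipschitz domains. Then
$\fra_{\alpha,\Sigma}$ extends to a closed semibounded form on $H^1(\R^n)$
\cite[Prop.~3.1]{BEL14a}. The associated self-adjoint operator
$\sfH_{\alpha,\Sigma}$ is the Schr\"odinger operator with $\delta$-interaction
of strength $\alpha$ on $\Sigma$, and
$E(\alpha,\Sigma)=\inf\sigma(\sfH_{\alpha,\Sigma})$. Working with
$E(\alpha,\Sigma)$ allows us to dispense with regularity assumptions. Since this
quantity does not see $\cH^{n-1}$-null sets, equality and congruence of
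supports are understood up to such sets.

\subsection{Cones and their competitors}

Let $Q=\{q_1,\dots,q_N\}\subset\R^n$ be a set of vectors of the same length
$\varrho>0$. The \emph{corner locus} of a function
\begin{equation}\label{eq:phi}
  \varphi(x)=\max_{1\le i\le N}\,(q_i\cdot x+b_i),\qquad b_i\in\R,
\end{equation}
is the set $\Gamma(\varphi)$ where the maximum is attained at least twice.
We call $\varphi$ \emph{normalized} if $\nabla\varphi$ jumps by a vector of
unit length across every $(n-1)$-dimensional face of $\Gamma(\varphi)$.
Equivalently, $\Delta\varphi$ is the restriction of $\cH^{n-1}$ to
$\Gamma(\varphi)$.

Let $Q_n$ be the vertex set of a regular $n$-simplex with unit edges centred at
the origin, so that $\varrho^2=\gamma_n$. The function
$\varphi_n(x):=\max_{q\in Q_n}q\cdot x$ is normalized, and
$\varphi_n(x)\ge\frac\varrho n|x|$. Its corner locus
\[
  T_n:=\Gamma(\varphi_n)
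\]
will be called the \emph{Plateau cone}. Thus $T_1$ is a point, $T_2$ is the
symmetric three-armed star, and $T_3$ is the tetrahedral cone.

The \emph{cells} of a closed set $\Sigma$ are the connected components of
$\R^n\setminus\Sigma$.

\begin{dfn}\label{dfn:label}
A \emph{$Q$-labelling} of $\Sigma$ is a map $X\colon\R^n\setminus\Sigma\to Q$,
constant on each cell, such that the sets $\Omega_i:=X^{-1}(q_i)$ satisfy
\begin{equation}\label{eq:adj}
  \cH^{n-1}(\partial\Omega_i\cap\partial\Omega_j)>0
  \quad\Longrightarrow\quad|q_i-q_j|\le1 .
\end{equation}
The labelling is \emph{essential} if there are a proper Lipschitz map
$\Phi\colon\R^n\to\R^n$ of non-zero degree and constants $\kappa,M>0$ such that
\begin{equation}\label{eq:ess}
  X(x)\cdot\Phi(x)\ge\kappa|\Phi(x)|-M,\qquad x\in\R^n\setminus\Sigma.
\end{equation}
We say that $\Sigma$ is \emph{of type $T_n$} if it has an essential
$Q_n$-labelling.
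\end{dfn}

For $Q_n$ the condition \eqref{eq:adj} is void, and \eqref{eq:ess} restricts
only the behaviour at infinity. The following sets are of type $T_n$.
\begin{itemize}
\item[(a)] Every \emph{local deformation} of $T_n$. By a local deformation of
$\Gamma$ we mean a closed set $\Sigma$ which coincides with $\Gamma$ outside a
closed ball $K$ centred at the origin, and is such that different cells of
$\Gamma$, with $K$ removed, lie in different cells of $\Sigma$. One takes
$\Phi(x)=x$.
\item[(b)] Every closed set containing $\Phi^{-1}(T_n)$, where $\Phi$ is proper,
Lipschitz and of non-zero degree. One takes $X=(\nabla\varphi_n)\circ\Phi$.
This includes all bi-Lipschitz images of $T_n$.
\item[(c)] Every closed cone whose cross-section contains
$h^{-1}(T_n\cap\mathbb S^{n-1})$ for a homeomorphism $h$ of $\mathbb S^{n-1}$.
One takes $X(x)=\nabla\varphi_n(h(x/|x|))$ and $\Phi(x)=|x|\tilde h(x/|x|)$,
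with $\tilde h$ smooth and uniformly close to $h$. For $n=3$ these are the cones
over all networks that contain a subdivision of the complete graph on four
vertices.
\end{itemize}

\subsection{Main results}

Our first theorem is the spectral isoperimetric inequality for Plateau cones.

\begin{thm}\label{thm1}
Let $\Sigma\subset\R^n$ be a closed set of type $T_n$. Then for every $\alpha>0$
\[
  E(\alpha,\Sigma)\le E(\alpha,T_n)=-\frac{n}{2(n+1)}\,\alpha^2 ,
\]
and equality holds if, and only if, $\Sigma$ is congruent with $T_n$.
\end{thm}

The proof does not use the Birman--Schwinger principle. We take the labelling
$X$ as the mass term of a Dirac operator acting on differential forms. The square
of this operator is $-\Delta+\gamma_n$ plus a matrix-valued $\delta$-interaction
on $\Sigma$ of norm at most one. After a small confining term has been added,
the operator has non-zero index, and the components of a zero mode are the
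required test functions.

Several ideas here come from other fields. Labelling the cells by the vertices of
a simplex is the device behind the paired calibrations of Lawlor and Morgan
\cite{LM94}, which show that $T_n$ minimizes area. The Dirac operator is
Witten's deformation of the de~Rham operator \cite{W82}, and zero modes bound to
defects of a mass term go back to \cite{JR76,C78}. Upper bounds on eigenvalues were
derived from an index in \cite{VW84}. Related Dirac arguments appear in scalar
curvature geometry \cite{B24,CZ24,HKKZ24}, and our treatment of equality follows
the pattern of Witten's proof of the positive energy theorem \cite{W81}.
Explicit exponential ground states, like that of $T_n$, are familiar from
\cite{M64,LP08}; the star $T_2$ is also studied in \cite[Sec.~3]{BEL14a}.

By a \emph{foam} we mean a closed set whose cells have uniformly bounded
diameters. For foams we determine the supremum of the ground-state energy.

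\begin{thm}\label{thm2}
For every $n\ge2$ and $\alpha>0$ the following hold.
\begin{itemize}
\item[(i)] $E(\alpha,\Sigma)<-\gamma_n\alpha^2$ for every foam
$\Sigma\subset\R^n$.
\item[(ii)] For every $\eta>0$ there is a periodic, piecewise smooth foam
$\Sigma\subset\R^n$ with $E(\alpha,\Sigma)>-\gamma_n\alpha^2-\eta$.
\end{itemize}
\end{thm}

Item (i) is obtained by checking that every foam is of type $T_n$. For (ii) we
deform a Voronoi tiling until the angles at all its junctions are close to
those of the Plateau cones, and then dilate it. In the plane, dilated regular
honeycombs will do.

\begin{remark}
Since $\gamma_n<\frac12$, there are foams with
$E(\alpha,\Sigma)>-\frac12\alpha^2$ in every dimension. By contrast, separation
of variables gives $E(\alpha,\Sigma)\le-\frac n4\alpha^2$ for a cubic grid of any
mesh.
\end{remark}

Next we turn to the discrete spectrum. For $n=3$ the set $T_{n-1}\times\R$
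consists of three half-planes meeting at $120^\circ$ along a line.

\begin{thm}\label{thm3}
Let $\Sigma\subset\R^n$ be the boundary of a Lipschitz partition and let
$\alpha>0$. Suppose that $\Sigma$ is a local deformation of $\Gamma$, where either
$\Gamma=T_n$, or $n\ge3$ and $\Gamma=T_{n-1}\times\R$. Then
$\inf\sess(\sfH_{\alpha,\Sigma})=-\gamma_{n-1}\alpha^2$, and the following hold.
\begin{itemize}
\item[(i)] If $\Gamma=T_n$, then $\sfH_{\alpha,\Sigma}$ has an eigenvalue at
distance at least $\frac{\alpha^2}{2n(n+1)}$ below its essential spectrum.
\item[(ii)] If $\Gamma=T_{n-1}\times\R$ and $\Sigma\ne\Gamma$, then
$\sfH_{\alpha,\Sigma}$ has an eigenvalue below its essential spectrum.
\end{itemize}
\end{thm}

Item (ii) is an analogue, for branched surfaces, of the theorem of Exner and
Ichinose on curved leaky wires \cite{EI01}. Its proof uses an auxiliary wall of
vanishing strength placed across the junction line.

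Theorem~\ref{thm1} is a special case of the following result.

\begin{thm}\label{thm4}
Let $Q\subset\R^n$ be a finite set of vectors of length $\varrho$, and let the
closed set $\Sigma\subset\R^n$ have an essential $Q$-labelling. Then
\[
  E(\alpha,\Sigma)\le-\varrho^2\alpha^2 .
\]
Equality holds if, and only if, $\Sigma$ is congruent with the corner locus of a
normalized function $\max_{i\in I}(q_i\cdot x+b_i)$, where the convex hull of
$\{q_i\}_{i\in I}\subset Q$ contains the origin in its interior.
\end{thm}

\begin{cor}\label{cor}
Let $Q$ be the vertex set of a convex polytope with unit edges, which is inscribed
in the sphere $|x|=\varrho$ and contains the origin in its interior. Let $\Gamma$
be the corner locus of $\max_{q\in Q}q\cdot x$. Then every bi-Lipschitz image
$\Sigma$ of $\Gamma$ satisfies
$E(\alpha,\Sigma)\le E(\alpha,\Gamma)=-\varrho^2\alpha^2$.

In particular, every bi-Lipschitz image $\Sigma\subset\R^2$ of the symmetric star
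with $N\ge3$ infinite edges satisfies
\[
  E(\alpha,\Sigma)\le-\frac{\alpha^2}{4\sin^2(\pi/N)},
\]
with equality only if $\Sigma$ is congruent with that star.
\end{cor}

Here bi-Lipschitz images are taken under homeomorphisms of the whole space. The
second statement extends the result of \cite{EL18} for infinite stars to curved
edges and identifies the case of equality. For the permutohedron, the first
statement says that the energy $-\frac{1}{24}N(N^2-1)\alpha^2$ of McGuire's
$N$-body bound state \cite{M64} is maximal under all bi-Lipschitz deformations of
the collision hyperplanes $\{x_i=x_j\}$ in the centre-of-mass space.

Some questions remain open. All our results concern unbounded supports, and the
method gives no sharp bound for truncated cones. Nor does it identify the best
foam when the size of the cells is prescribed. For periodic foams with cells of a
given volume, the first-order term at weak coupling is proportional to the area per
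cell, so that question is tied to Kelvin's problem.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} develops the tools. We compute the energy of corner loci
in Subsection~\ref{ssec:model} and discuss labellings in
Subsection~\ref{ssec:label}. The Dirac operator, its zero modes and the rigidity
argument occupy Subsections~\ref{ssec:dirac}--\ref{ssec:rigid}. In
Section~\ref{sec:proofs} we prove Theorems~\ref{thm4} and~\ref{thm1} together
with the corollary, then Theorem~\ref{thm2}, and finally Theorem~\ref{thm3}.

\section{Preliminaries}\label{sec:prelim}

All functions are real-valued, which does not affect $E(\alpha,\Sigma)$. A change
of variables gives
\begin{equation}\label{eq:scale}
  E(\alpha,t\Sigma)=t^{-2}E(t\alpha,\Sigma),\qquad t>0 .
\end{equation}
Our hypotheses on $\Sigma$ are invariant under dilations, so we may take
$\alpha=1$ whenever convenient. We shall also use the localization formula
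\begin{equation}\label{eq:IMS}
  \fra_{\alpha,\Sigma}[f]=\sum_m\fra_{\alpha,\Sigma}[\chi_mf]
  -\sum_m\big\||\nabla\chi_m|f\big\|^2,\qquad\sum_m\chi_m^2=1 .
\end{equation}

\subsection{Ground states of corner loci}\label{ssec:model}

\begin{lem}\label{lem:model}
Let $\varphi$ in \eqref{eq:phi} be normalized and $\Gamma=\Gamma(\varphi)$. Then
$E(\alpha,\Gamma)\ge-\varrho^2\alpha^2$. If the origin is an interior point of the
convex hull of $Q$, then equality holds and $e^{-\alpha\varphi}$ is a ground state.
In particular, $E(\alpha,T_k\times\R^{n-k})=-\gamma_k\alpha^2$ for $1\le k\le n$.
\end{lem}

\begin{proof}
We have $|\nabla\varphi|=\varrho$ almost everywhere, and $\Delta\varphi$ is the
surface measure of $\Gamma$. Integration by parts gives
\[
  \|\nabla f+\alpha f\nabla\varphi\|^2
  =\fra_{\alpha,\Gamma}[f]+\varrho^2\alpha^2\|f\|^2,\qquad f\in C_0^\infty(\R^n).
\]
This proves the lower bound, and the identity extends to $H^1(\R^n)$. Under the
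additional assumption $\varphi$ grows linearly. Hence $f=e^{-\alpha\varphi}$ belongs to
$H^1(\R^n)$, and for this function the left-hand side vanishes. The last claim follows by
separation of variables.
\end{proof}

\subsection{Labellings and traces}\label{ssec:label}

The following setting is used in the rest of this section.

\begin{hyp}\label{hyp}
The set $Q\subset\R^n$ is finite and consists of vectors of length $\varrho$. The
set $\Sigma\subset\R^n$ is closed, $E(1,\Sigma)>-\infty$, and $X$ is a
$Q$-labelling of $\Sigma$. We write $\mu$ for the restriction of $\cH^{n-1}$ to
$\Sigma$ and put
\[
  \frq[f]:=\|\nabla f\|^2+\varrho^2\|f\|^2-\int|f|^2\dd\mu .
\]
\end{hyp}

Since $E(1,\Sigma)>-\infty$, we have $\int f^2\dd\mu\le C\|f\|^2_{H^1}$ for
$f\in C_0^\infty(\R^n)$. Hence $\mu$ is locally finite, $\Sigma$ is Lebesgue
negligible, and restriction to $\Sigma$ extends to a bounded trace map
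$H^1(\R^n)\to L^2(\mu)$. By approximation, the trace agrees with the restriction
for compactly supported Lipschitz functions, and it commutes with multiplication
by test functions and with $f\mapsto|f|$. In particular, it is defined on
$H^1_\loc(\R^n)$. The form $\frq$ is thus continuous on $H^1(\R^n)$, and
$\frq[|f|]=\frq[f]$. For vector-valued $\psi$ the value $\frq[\psi]$ is the sum
over the components, so that
\begin{equation}\label{eq:qE}
  \frq[\psi]\ge\big(E(1,\Sigma)+\varrho^2\big)\|\psi\|^2 .
\end{equation}

We need two facts on sets of finite perimeter. An open set whose boundary has
locally finite $\cH^{n-1}$-measure has locally finite perimeter
\cite[Prop.~3.62]{AFP}. In a partition into such sets, $\cH^{n-1}$-almost every
point of a reduced boundary belongs to exactly two reduced boundaries, with
opposite normals \cite[Thm.~4.17]{AFP}. Applied to the sets $\Omega_i$, whose
boundaries lie in $\Sigma$, these facts and \eqref{eq:adj} give
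\begin{equation}\label{eq:DX}
  \partial_jX=\nu_j\,[X]\,\mu,\qquad
  |\nu|=1\quad\text{and}\quad|[X]|\le1\quad\mu\text{-a.e.}
\end{equation}
On the interface between two different labels, $\nu$ is a unit normal and $[X]$
is the jump of $X$ in the direction $\nu$. On the rest of $\Sigma$ we put $[X]=0$
and choose $\nu$ arbitrarily.

\subsection{The Dirac operator}\label{ssec:dirac}

Let $\Lambda$ be the exterior algebra of $\R^n$ with its standard scalar product.
For $v\in\R^n$ define linear maps of $\Lambda$ by
\[
  \cc(v):=v\wedge{}-\iota_v,\qquad\hc(v):=v\wedge{}+\iota_v,
\]
where $\iota_v$ is the contraction with $v$. The first map is skew-symmetric, the
second is symmetric, both exchange even and odd forms, and
\[
  \cc(v)^2=-|v|^2,\qquad\hc(v)^2=|v|^2,\qquad\cc(v)\hc(w)+\hc(w)\cc(v)=0 .
\]
Consequently, $|\cc(v)\omega|=|\hc(v)\omega|=|v||\omega|$ for $\omega\in\Lambda$,
and $\cc(v)\hc(w)$ is symmetric with norm $|v||w|$. For a locally bounded vector
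field $Z$ put
\[
  \sfD:=\sum_{j=1}^n\cc(e_j)\partial_j,\qquad\sfB_Z:=\sfD+\hc(Z).
\]
These expressions are formally symmetric, and $\|\sfD\psi\|=\|\nabla\psi\|$ for
$\psi\in H^1(\R^n;\Lambda)$.

\begin{lem}\label{lem:square}
Suppose that the first derivatives of $Z$ are locally finite measures. Then for
$\psi\in C_0^\infty(\R^n;\Lambda)$
\begin{equation}\label{eq:square}
  \|\sfB_Z\psi\|^2=\|\nabla\psi\|^2+\big\||Z|\psi\big\|^2
  +\sum_{j,k=1}^n\int\langle\psi,\cc(e_j)\hc(e_k)\psi\rangle\dd(\partial_jZ_k).
\end{equation}
\end{lem}

\begin{proof}
The symmetry properties listed above give the pointwise identity
\[
  2\langle\sfD\psi,\hc(Z)\psi\rangle
  =-\sum_{j,k}Z_k\,\partial_j\langle\psi,\cc(e_j)\hc(e_k)\psi\rangle .
\]
It remains to expand $\|\sfB_Z\psi\|^2$ and use the definition of the
distributional derivative.
\end{proof}

Let $Y$ be a vector field with Lipschitz constant $\ell$ and set
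\[
  \cD_Y:=\big\{\psi\in H^1(\R^n;\Lambda)\colon|Y|\psi\in L^2\big\},
\]
with the natural norm. Test functions are dense in $\cD_Y$. The contribution of
$Y$ to the last term in \eqref{eq:square} is at most $n\ell\|\psi\|^2$ in modulus.
By \eqref{eq:DX}, the contribution of a labelling $X$ is
\[
  \int\langle\psi,\cc(\nu)\hc([X])\psi\rangle\dd\mu\ge-\int|\psi|^2\dd\mu .
\]
Under Hypothesis~\ref{hyp} we therefore obtain, by density,
\begin{equation}\label{eq:key}
  \|\sfB_{X+Y}\psi\|^2\ge\frq[\psi]
  +\int\big(2X\cdot Y+|Y|^2-n\ell\big)|\psi|^2\dd x,\qquad\psi\in\cD_Y .
\end{equation}
In particular,
\begin{equation}\label{eq:key0}
  \frq[\psi]\le\|\sfB_X\psi\|^2,\qquad\psi\in H^1(\R^n;\Lambda).
\end{equation}

\subsection{Existence of zero modes}\label{ssec:index}

The next statement is a weak version of the Poincar\'e--Hopf theorem. We adapt
Witten's localization argument \cite{W82}, see also \cite[Chap.~4]{Z01}, to
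Lipschitz fields on $\R^n$.

\begin{prop}\label{prop:zero}
Let $\Phi\colon\R^n\to\R^n$ be proper, Lipschitz and of degree $d>0$. Then for
every $\eps>0$ and $W\in L^\infty(\R^n;\R^n)$ there is a non-zero
$\psi\in\cD_\Phi$ with $\sfB_{W+\eps\Phi}\psi=0$.
\end{prop}

\begin{proof}
\emph{Step 1: the index.} If $\psi$ and $\sfB_{\eps\Phi}\psi$ are in $L^2$, then
$\psi\in H^1_\loc$, because $\sfD$ is elliptic. Cutting off and mollifying, we can
approximate $\psi$ by test functions in the graph norm. By \eqref{eq:square} the graph norm
is equivalent on test functions to the norm of $\cD_\Phi$. Hence $\sfB_{\eps\Phi}$
is self-adjoint on $\cD_\Phi$, and so is its bounded perturbation
$\sfB_{W+\eps\Phi}$.

Since $|\Phi(x)|\to\infty$ as $|x|\to\infty$, the embedding
$\cD_\Phi\subset L^2$ is compact. The part of $\sfB_{W+\eps\Phi}$ that maps even
forms in $\cD_\Phi$ to odd forms in $L^2$ is thus a Fredholm operator. Its index
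is the dimension of the even part of $\ker\sfB_{W+\eps\Phi}$ minus that of the odd
part. The operator depends norm-continuously on
$(\eps,W)\in(0,\infty)\times L^\infty$, so the index does not depend on $\eps$ or
$W$. It suffices to show that it is positive for one choice.

\emph{Step 2: a model field.} Hopf's theorem says that a map of degree zero from
the boundary of a compact connected oriented $n$-manifold to $\mathbb S^{n-1}$
extends to the whole manifold \cite[Chap.~5, \S1]{H76}. We apply it to a large
ball with $d$ small balls removed. After smoothing, this yields a Lipschitz field
$Y$ which equals $\Phi$ outside a compact set, has exactly $d$ zeros
$a_1,\dots,a_d$, and satisfies $Y(x)=x-a_m$ near $a_m$. By Step~1 we may compute
the index using $\sfB:=\sfB_{tY}$ with $t$ large.

Choose smooth functions with $\chi_0^2+\dots+\chi_d^2=1$ such that, for $m\ge1$,
the function $\chi_m$ equals one near $a_m$ and is supported in a ball on which
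$Y(x)=x-a_m$. Since $\sfB(\chi\psi)=\chi\sfB\psi+\cc(\nabla\chi)\psi$, we have
\[
  \|\sfB\psi\|^2=\sum_m\|\sfB(\chi_m\psi)\|^2
  -\sum_m\big\||\nabla\chi_m|\psi\big\|^2 .
\]
On $p$-forms $\sum_j\cc(e_j)\hc(e_j)=2p-n$. Near $a_m$ the operator $\sfB^2$
therefore acts on $p$-forms as
\[
  -\Delta+t^2|x-a_m|^2-nt+2pt ,
\]
which is bounded from below by $2pt$. On the support of $\chi_0$ we have
$|Y|\ge c_0>0$. Thus \eqref{eq:square} gives
$\|\sfB(\chi_0\psi)\|^2\ge(c_0^2t^2-Ct)\|\chi_0\psi\|^2$. Altogether, for large $t$,
\begin{equation}\label{eq:odd}
  \|\sfB\psi\|^2\ge t\|\psi\|^2\qquad\text{for all odd }\psi\in\cD_\Phi .
\end{equation}
On the other hand, the $0$-form $\psi=\chi_1e^{-t|x-a_1|^2/2}$ satisfies
$|\sfB\psi|=|\nabla\chi_1|e^{-t|x-a_1|^2/2}$, so $\|\sfB\psi\|\le\|\psi\|$ for large
$t$. Hence $\sfB^2$ has an even eigenform with an eigenvalue $\lambda\le1$. If
$\lambda\neq0$, applying $\sfB$ would give an odd eigenform with the same
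eigenvalue, contrary to \eqref{eq:odd}. So the kernel of $\sfB$ contains a non-zero even form
and no non-zero odd form, and the index is positive.
\end{proof}

\subsection{Rigidity}\label{ssec:rigid}

The following proposition settles all the cases of equality in this paper.

\begin{prop}\label{prop:rigid}
Assume Hypothesis~\ref{hyp} and $E(1,\Sigma)\ge-\varrho^2$. Suppose that a
sequence $\psi_m\in H^1(\R^n;\Lambda)$ is bounded in $L^2_\loc$, does not tend to
zero in $L^2_\loc$, and satisfies $\|\sfB_X\psi_m\|\to0$. Let $\{q_i\}_{i\in I}$ be
the set of values of $X$ and let $V$ be its linear span. Then there are a linear
isometry $O\colon V\to\R^n$ and numbers $b_i$ such that
\[
  \varphi(x)=\max_{i\in I}\,(Oq_i\cdot x+b_i)
\]
is normalized and $\Sigma=\Gamma(\varphi)$.
\end{prop}

\begin{proof}
\emph{Step 1: the limit.} For $\chi\in C_0^\infty(\R^n)$ we have
\[
  \|\nabla(\chi\psi_m)\|=\|\sfD(\chi\psi_m)\|
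  \le\|\chi\sfB_X\psi_m\|+\big\|(\varrho|\chi|+|\nabla\chi|)\psi_m\big\| .
\]
So the sequence is bounded in $H^1_\loc$. A subsequence converges, weakly in
$H^1_\loc$ and strongly in $L^2_\loc$, to some $\psi\ne0$ with $\sfB_X\psi=0$.

Let $\cN$ be the set of weak $H^1_\loc$-limits of scalar sequences
$f_m\in H^1(\R^n)$ with $\frq[f_m]\to0$. Since $\frq\ge0$, this is a linear space,
and by \eqref{eq:key0} it contains all components of $\psi$. It is also closed
under $f\mapsto|f|$. The Cauchy--Schwarz inequality for $\frq$ gives
$\frq[f_m,g]\to0$ for each test function $g$. Hence
\begin{equation}\label{eq:eq}
  (-\Delta+\varrho^2)f=f\mu,\qquad f\in\cN .
\end{equation}
A non-negative $f\in\cN$ is therefore a weak supersolution for
$-\Delta+\varrho^2$. By the weak Harnack inequality \cite[Thm.~8.18]{GT}, either
it vanishes identically or it has a positive essential infimum on every ball.
Applying this to positive and negative parts, we see that every non-zero element of
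$\cN$ has a strict sign. In particular, its integral over the unit ball is not
zero, and so $\dim\cN\le1$. Consequently,
\[
  \psi=u\,\omega ,
\]
where $\omega\in\Lambda$ is a constant unit vector and $u\in\cN$ is locally bounded
away from zero and positive.

\emph{Step 2: the labelling is a gradient.} Put $\varphi:=-\log u\in H^1_\loc$.
The equation $\sfB_X\psi=0$ becomes
\[
  \cc(\nabla\varphi)\omega=\hc(X)\omega\qquad\text{a.e.}
\]
The maps $v\mapsto\cc(v)\omega$ and $v\mapsto\hc(v)\omega$ are linear isometries of
$\R^n$ into $\Lambda$. Each $q_i$, $i\in I$, is taken by $X$ on a non-empty open
set, so $\hc(V)\omega\subset\cc(\R^n)\omega$. The relation
$\cc(Ov)\omega=\hc(v)\omega$ thus defines a linear isometry $O\colon V\to\R^n$, and
$\nabla\varphi=OX$ almost everywhere. In particular, $\varphi$ is Lipschitz.

\emph{Step 3: convexity.} By \eqref{eq:DX},
$\partial_j\partial_k\varphi=\nu_j(O[X])_k\,\mu$. From $u=e^{-\varphi}$ and
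$|\nabla\varphi|=\varrho$ we get $(-\Delta+\varrho^2)u=u\,\Delta\varphi$. Comparison
with \eqref{eq:eq} shows that
\[
  \Delta\varphi=\mu,\qquad\text{that is,}\qquad\nu\cdot O[X]=1\quad\mu\text{-a.e.}
\]
Since $|O[X]|\le1$, this forces $O[X]=\nu$. The Hessian of $\varphi$ is then
$(\nu\otimes\nu)\mu\ge0$, so $\varphi$ is convex. A convex function is the
supremum of its supporting affine functions at any dense set of points of
differentiability, and these are determined by their slopes. Hence $\varphi$ has
the asserted form. Finally, $\Delta\varphi=\mu$ means that $\varphi$ is normalized
and that $\Sigma=\Gamma(\varphi)$ up to an $\cH^{n-1}$-null set.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{thm4} and~\ref{thm1}}

\begin{proof}[Proof of Theorem~\ref{thm4}]
We may assume that $\alpha=1$ and $E(1,\Sigma)>-\infty$, so that
Hypothesis~\ref{hyp} holds. Let $\Phi$ be as in Definition~\ref{dfn:label}, with
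Lipschitz constant $\ell$. Applying the same reflection to the values of $X$ and
$\Phi$ if necessary, we may assume that the degree of $\Phi$ is positive.

By Proposition~\ref{prop:zero}, for each $\eps>0$ there is
$\psi_\eps\in\cD_\Phi$ with $\|\psi_\eps\|=1$ and
$\sfB_{X+\eps\Phi}\psi_\eps=0$. From \eqref{eq:key} and \eqref{eq:ess} we obtain
\begin{equation}\label{eq:main}
  \frq[\psi_\eps]+2\kappa\eps\int|\Phi||\psi_\eps|^2\dd x
  +\eps^2\big\||\Phi|\psi_\eps\big\|^2\le(2M+n\ell)\,\eps .
\end{equation}
Together with \eqref{eq:qE} this gives
$E(1,\Sigma)+\varrho^2\le(2M+n\ell)\eps$. Letting $\eps\to0$ proves the inequality.

Suppose now that $E(1,\Sigma)=-\varrho^2$. Then all three terms on the left of
\eqref{eq:main} are non-negative. The third one gives
\[
  \|\sfB_X\psi_\eps\|^2=\eps^2\big\||\Phi|\psi_\eps\big\|^2\to0,\qquad\eps\to0 .
\]
The second one shows that $\int|\Phi||\psi_\eps|^2\dd x$ is bounded. As $\Phi$ is
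proper, a fixed ball carries at least half of the mass of every $\psi_\eps$. Thus
Proposition~\ref{prop:rigid} applies.

It remains to check that the origin is an interior point of the convex hull of
the values $q_i$, $i\in I$, of $X$; then $V=\R^n$ and $O$ is orthogonal. If it is
not, there is a unit vector $v$ with $q_i\cdot v\le0$ for all $i\in I$. A proper
map of non-zero degree is surjective, so for each $t>0$ there is $x$ with
$\Phi(x)=tv$. Approximating $x$ by points outside $\Sigma$, we get from
\eqref{eq:ess} that $0\ge\kappa t-M$. This is false for large $t$.

The sufficiency of the condition for equality is contained in
Lemma~\ref{lem:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The value of $E(\alpha,T_n)$ is given by Lemma~\ref{lem:model}, and the inequality
is Theorem~\ref{thm4} for $Q=Q_n$. No proper subset of $Q_n$ contains the origin in
the interior of its convex hull. In the case of equality, $\Sigma$ is therefore
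congruent with the corner locus of $\max_i(q_i\cdot x+b_i)$, where all $n+1$
vertices occur. They are affinely independent, so there are $a\in\R^n$ and
$b\in\R$ with $b_i=b-q_i\cdot a$ for all $i$. The corner locus is then $a+T_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\varphi(x)=\max_{q\in Q}q\cdot x$. Two cells of $\Gamma$ share an
$(n-1)$-dimensional face exactly when the corresponding vertices are joined by an
edge. Hence $\varphi$ is normalized, and Lemma~\ref{lem:model} gives the value of
$E(\alpha,\Gamma)$. If $\Sigma=h(\Gamma)$ with $h$ bi-Lipschitz, then
$X=(\nabla\varphi)\circ h^{-1}$ is a $Q$-labelling, and it is essential with
$\Phi=h^{-1}$. So Theorem~\ref{thm4} applies.

The symmetric star corresponds to the regular $N$-gon with unit sides, for which
$\varrho=(2\sin(\pi/N))^{-1}$. In the case of equality, the normalized function
provided by Theorem~\ref{thm4} has slopes that are not collinear, so its corner locus has a
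vertex. The subdifferential at this vertex is a convex polygon with vertices in
$Q$ and sides of unit length. Only neighbouring points of $Q$ are at unit
distance, so this polygon is the whole $N$-gon. Hence all $N$ affine functions
agree at the vertex, and the corner locus is a symmetric star.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

\begin{proof}[Proof of item {\rm(i)}]
Let all cells of $\Sigma$ have diameter at most $D$. In each cell $U$ pick a
point $x_U$, and label $U$ by a vector $q\in Q_n$ with
$q\cdot x_U=\varphi_n(x_U)$. With $\varrho^2=\gamma_n$ we have, for $x\in U$,
\[
  q\cdot x\ge\varphi_n(x)-2\varrho D\ge\frac\varrho n|x|-2\varrho D .
\]
So $\Sigma$ is of type $T_n$, with $\Phi(x)=x$, and Theorem~\ref{thm1} gives
$E(\alpha,\Sigma)\le-\gamma_n\alpha^2$. In the case of equality, $\Sigma$ would
differ from a congruent copy of $T_n$ by an $\cH^{n-1}$-null set. Almost every line
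in a fixed direction misses such a set. Then $\R^n\setminus\Sigma$ would contain a
half-line, which is impossible for a foam.
\end{proof}

For item (ii) we construct foams that look almost like Plateau cones near every
point.

\begin{lem}\label{lem:foam}
For every $\eps>0$ there is a periodic, piecewise smooth foam $\Sigma\subset\R^n$
with the following property. Each $x\in\Sigma$ has a neighbourhood $U$ and an
$e^\eps$-bi-Lipschitz diffeomorphism $G\colon U\to G(U)\subset\R^n$ such that
$G(\Sigma\cap U)=(T_k\times\R^{n-k})\cap G(U)$ for some $k\in\{1,\dots,n\}$.
\end{lem}

\begin{proof}
\emph{Step 1: distortion.} Let $L$ be a lattice whose Delaunay cells are
simplices, for instance $A_n^*$ \cite[Chap.~21]{CS}. Let $\Sigma_0$ be the union of
the boundaries of its Voronoi cells. We look for $\Sigma$ in the form
$\Psi(\Sigma_0)$, where $\Psi$ is a diffeomorphism of $\R^n$ commuting with the
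translations by $L$. Every such set is a periodic foam.

Let $S_k$, $1\le k\le n$, be the set of points of $\Sigma$ that belong to the
closures of exactly $k+1$ cells. It is a smooth submanifold of codimension $k$, and
$S_k\cup\dots\cup S_n$ is closed. Let $x\in S_k$, and let $a_0,\dots,a_k\in L$ be the
centres of the corresponding Voronoi cells. Near $x$, the set $\Sigma$ consists of
the points where the maximum of the functions
\[
  g_i:=a_i\cdot\Psi^{-1}-\tfrac12|a_i|^2,\qquad i=0,\dots,k,
\]
is attained at least twice. Let $\bar g$ be their arithmetic mean and put
$w_i:=\nabla(g_i-\bar g)(x)$. These vectors are the vertices of a non-degenerate
simplex centred at the origin in the normal space $N_x$ of $S_k$. Define a positive
operator on $N_x$ by
\[
  A(x):=\Big(2\sum_{i=0}^kw_i\otimes w_i\Big)^{1/2} .
\]
It depends smoothly on $x\in S_k$. The vectors $p_i:=A(x)^{-1}w_i$ satisfy
$\sum_ip_i=0$ and $2\sum_ip_i\otimes p_i=I$, so they form a regular simplex with
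unit edges. Put
\[
  \tau(x):=\|\log A(x)\| .
\]
This is the least $t$ for which the affine map of a regular simplex with unit edges
onto the simplex $(w_i)$ is $e^t$-bi-Lipschitz. Passing to a face does not increase
this number, and the gradients of the $g_i$ are continuous. Hence $\tau$ is upper
semicontinuous on $\Sigma$.

\emph{Step 2: reducing the distortion.} We arrange that $\tau<\eps$ on $S_k$
successively for $k=n,n-1,\dots,1$, working on the torus $\R^n/L$. Suppose that
$\tau<\eps$ on all $S_j$ with $j>k$. Then $\{x\in S_k\colon\tau(x)\ge\eps\}$ is
compact. Choose $\theta\in C_0^\infty(S_k)$ with $0\le\theta\le1$ and $\theta=1$ on
this set. Take a tubular neighbourhood of $S_k$ that is disjoint from the $S_j$
with $j>k$, and define in it the vector field
\[
  x+v\mapsto\chi(|v|)\,\theta(x)\,(\log A(x))\,v,\qquad x\in S_k,\ v\in N_x .
\]
Here $\chi$ is a smooth cut-off equal to one near zero, with support so small that the field
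is compactly supported in the neighbourhood. The time-one flow $F$ of this field
fixes $S_k$ pointwise and is the identity near the $S_j$ with $j>k$. At $x\in S_k$
its differential is the identity on the tangent space of $S_k$, and it equals
$A(x)^{\theta(x)}$ on $N_x$.

Replace $\Psi$ by $F\circ\Psi$. Then $w_i$ becomes $A^{-\theta}w_i$, so $A$ becomes
$A^{1-\theta}$, and $\tau$ becomes $(1-\theta)\tau<\eps$ on $S_k$. Nothing changes
on the $S_j$ with $j>k$. After $n$ steps we have $\tau<\eps$ on all of $\Sigma$.

\emph{Step 3: the charts.} Let $x\in S_k$ and let $P$ be the orthogonal projection
onto the tangent space of $S_k$ at $x$. Put
\[
  G(y):=2\sum_{i=0}^k\big(g_i(y)-\bar g(y)\big)p_i+P(y-x).
\]
Then $p_i\cdot G=g_i-\bar g$. So near $x$ the map $G$ takes $\Sigma$ to the corner
locus of $z\mapsto\max_ip_i\cdot z$, which is a rotated copy of
$T_k\times\R^{n-k}$. The differential of $G$ at $x$ equals $A(x)$ on $N_x$ and the
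identity on the tangent space. Since $\tau(x)<\eps$, the map $G$ is an
$e^\eps$-bi-Lipschitz diffeomorphism on a small ball around $x$. Composing it with
an orthogonal map finishes the proof.
\end{proof}

\begin{proof}[Proof of item {\rm(ii)}]
Let $\Sigma$, $U$ and $G$ be as in Lemma~\ref{lem:foam}, and write
$\Gamma=T_k\times\R^{n-k}$. For $f\in C_0^\infty(U)$ the function
$\tilde f:=f\circ G^{-1}$ satisfies
\begin{gather*}
  \int_\Sigma f^2\dd\cH^{n-1}\le e^{(n-1)\eps}\int_\Gamma\tilde f^2\dd\cH^{n-1},\\
  \|\nabla\tilde f\|^2\le e^{(n+2)\eps}\|\nabla f\|^2,\qquad
  \|\tilde f\|^2\le e^{n\eps}\|f\|^2 .
\end{gather*}
For $\beta>0$ we apply Lemma~\ref{lem:model} to $\Gamma$ with the coupling
$\beta'=\beta e^{(2n+1)\eps}$. Since $\gamma_k\le\gamma_n$, we get
\[
  \fra_{\beta,\Sigma}[f]\ge e^{-(n+2)\eps}\fra_{\beta',\Gamma}[\tilde f]
  \ge-\gamma_n\beta^2e^{4n\eps}\|f\|^2 .
\]
The same bound is trivial if the support of $f$ does not meet $\Sigma$. Using
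\eqref{eq:IMS} with a periodic partition of unity subordinate to such
neighbourhoods, we find
\[
  E(\beta,\Sigma)\ge-\gamma_n\beta^2e^{4n\eps}-C_\eps ,
\]
with $C_\eps$ independent of $\beta$. By \eqref{eq:scale},
\[
  E(\alpha,t\Sigma)\ge-\gamma_n\alpha^2e^{4n\eps}-C_\eps t^{-2}.
\]
It remains to choose first $\eps$ small and then $t$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

We take $\alpha=1$ and begin with the essential spectrum.

\begin{lem}\label{lem:ess}
Under the assumptions of Theorem~\ref{thm3}, $\inf\sess(\sfH_{1,\Sigma})=-\gamma_{n-1}$.
\end{lem}

\begin{proof}
Let $\Gamma=T_n$. The complements $U_0,\dots,U_n$ of the closed cells of $T_n$ are
open cones covering $\R^n\setminus\{0\}$. In each $U_i$ one of the linear functions
defining $\varphi_n$ is inactive, so there $T_n$ coincides with a congruent copy of
$T_{n-1}\times\R$. For large $R$ choose a smooth partition of unity
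$\chi^2+\sum_i\chi_i^2=1$ with gradients of size $O(R^{-1})$, such that $\chi$ has
compact support and $\chi_i$ is supported in $U_i\cap\{|x|>R\}$. By \eqref{eq:IMS}
and Lemma~\ref{lem:model},
\[
  \fra_{1,\Sigma}[f]\ge E(1,\Sigma)\|\chi f\|^2-(\gamma_{n-1}+CR^{-2})\|f\|^2 .
\]
A Weyl sequence is bounded in $H^1$ and tends to zero weakly, hence in
$L^2_\loc$. Therefore $\inf\sess(\sfH_{1,\Sigma})\ge-\gamma_{n-1}-CR^{-2}$ for all
large $R$. For $\Gamma=T_{n-1}\times\R$ the same argument works with a partition
into two functions.

Conversely, in both cases there are arbitrarily large disjoint balls in which
$\Sigma$ coincides with a congruent copy of $T_{n-1}\times\R$ whose axis passes
through the centre. We transplant to these balls a compactly supported almost
minimizer for $E(1,T_{n-1}\times\R)=-\gamma_{n-1}$. The min-max principle then
gives the opposite inequality.
\end{proof}

Item (i) follows from Lemma~\ref{lem:ess} and Theorem~\ref{thm1}, because
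$\gamma_n-\gamma_{n-1}=\frac1{2n(n+1)}$.

\begin{proof}[Proof of item {\rm(ii)}]
Write $x=(y,z)\in\R^{n-1}\times\R$. Let $Q=Q_{n-1}\times\{0\}$, so that
$\varrho^2=\gamma_{n-1}$, and let $X_0(x)=(\nabla\varphi_{n-1}(y),0)$ be the
standard labelling of $\Gamma$. Since $\Sigma$ is a local deformation of $\Gamma$, it
has a $Q$-labelling $X$ with $X=X_0$ outside a cylinder
$K=\{|y|\le r,\ |z|\le r\}$. In particular, $X(x)\cdot x\ge-M$ for some $M>0$. We
write $\|\cdot\|_K$ for the norm of $L^2(K)$. By Lemma~\ref{lem:ess} it suffices to
show that $E(1,\Sigma)\ge-\varrho^2$ implies $\Sigma=\Gamma$. So assume that
$\frq\ge0$.

\emph{Step 1: an estimate on slices.} We claim that for every $R\ge0$
\begin{equation}\label{eq:slice}
  \sup_{|z|\le R}\int_{\R^{n-1}}|\psi(y,z)|^2\dd y
  \le C_R\big(\|\sfB_X\psi\|^2+\|\psi\|_K^2\big),\qquad\psi\in H^1(\R^n;\Lambda).
\end{equation}
Let $\frq_\perp$ be the form of $\sfH_{1,T_{n-1}}+\varrho^2$ in $L^2(\R^{n-1})$.
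Applying \eqref{eq:key0} to $\Gamma$ and $X_0$, we get
\begin{equation}\label{eq:sep}
  \|\partial_z\psi\|^2+\int_\R\frq_\perp[\psi(\cdot,z)]\dd z
  \le\|\sfB_{X_0}\psi\|^2\le2\|\sfB_X\psi\|^2+8\varrho^2\|\psi\|_K^2 .
\end{equation}
By Lemmas~\ref{lem:model} and~\ref{lem:ess} in dimension $n-1$, the form $\frq_\perp$
is non-negative and zero is an isolated eigenvalue of the associated operator. The
identity in the proof of Lemma~\ref{lem:model} shows that the eigenspace is spanned
by the positive function $e^{-\varphi_{n-1}}$. Decomposing $g\in H^1(\R^{n-1})$ along this function
and its orthogonal complement, we find
\[
  \int_{\R^{n-1}}g^2\dd y\le C\Big(\frq_\perp[g]+\int_{|y|\le r}g^2\dd y\Big).
\]
In view of \eqref{eq:sep}, both $\|\partial_z\psi\|^2$ and
$\int_{|z|\le r}|\psi|^2\dd x$ are thus bounded by a multiple of
$\|\sfB_X\psi\|^2+\|\psi\|^2_K$. The one-dimensional Sobolev inequality in the
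variable $z$ now gives \eqref{eq:slice}.

\emph{Step 2: an auxiliary wall.} For $\delta>0$ define $\eps$ by
$(2M+n)\eps=\delta^2/2$, and put
\[
  Z(x):=X(x)+\delta\sgn(z)\,e_n+\eps x .
\]
Proposition~\ref{prop:zero} with $\Phi(x)=x$ provides a non-zero $\psi\in\cD_\Phi$
such that $\sfB_Z\psi=0$. Since $X\cdot e_n=0$, we have
$|Z|^2\ge\varrho^2+\delta^2+\eps^2|x|^2-2M\eps$. The second term of $Z$ has a jump
of size $2\delta$ across the hyperplane $z=0$. Arguing as for \eqref{eq:key}, we
obtain from Lemma~\ref{lem:square}
\begin{equation}\label{eq:wall}
  \frq[\psi]+\frac{\delta^2}2\|\psi\|^2+\eps^2\big\||x|\psi\big\|^2
  \le2\delta\int_{\R^{n-1}}|\psi(y,0)|^2\dd y .
\end{equation}
As $\sfB_X\psi=-\hc(Z-X)\psi$ and $\frq\ge0$, this and \eqref{eq:slice} yield
\[
  \|\sfB_X\psi\|^2\le2\delta^2\|\psi\|^2+2\eps^2\big\||x|\psi\big\|^2
  \le8C_0\delta\big(\|\sfB_X\psi\|^2+\|\psi\|_K^2\big).
\]
For $16C_0\delta\le1$ it follows that
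\[
  \|\sfB_X\psi\|^2\le16C_0\delta\,\|\psi\|_K^2 .
\]
If $\|\psi\|_K$ were zero, the right-hand sides of \eqref{eq:slice} and
\eqref{eq:wall} would vanish, and so would $\psi$. We may therefore normalize
$\|\psi\|_K=1$.

\emph{Step 3: conclusion.} Letting $\delta\to0$, we obtain a sequence $\psi_m$ with
$\|\psi_m\|_K=1$ and $\|\sfB_X\psi_m\|\to0$. It is bounded in $L^2_\loc$ by
\eqref{eq:slice}. Proposition~\ref{prop:rigid} shows that $\Sigma$ is the corner
locus of $\max_i(Oq_i\cdot x+b_i)$, where all $n$ vectors of $Q$ occur. As in the
proof of Theorem~\ref{thm1}, the constants $b_i$ amount to a translation, so
$\Sigma$ is congruent with $\Gamma$. The two sets agree outside $K$, hence they
have the same axis. Both are invariant under translations along it, and therefore
$\Sigma=\Gamma$.
\end{proof}

\end{document}
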